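\documentclass[12pt,a4paper]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}

\begin{document}

\title{A short proof of the uniqueness of ground states for fractional Schr\"odinger equations with convex nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frank, Lenzmann and Silvestre proved that the ground state of
\[
(-\Delta)^su+\lambda u=f(u)\quad\text{in }\R^N
\]
is unique and non-degenerate when $f$ is a subcritical power. Li and Song extended this to certain sums of powers and to a logarithmic nonlinearity by deforming the equation to the pure-power case. We give a shorter proof of their theorems, which does not use the pure-power result and recovers it as a special case. We replace $f(u)$ by $f(u-b)$ and maximize the threshold $b$ over a compact set of solutions. This makes the heights of two given solutions equal, and an integration in the radial variable then shows that they coincide.
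\end{abstract}

\tableofcontents

\section{Introduction and overview of the main results}

Standing waves of the fractional Schr\"odinger equation lead to the problem
\begin{equation}\label{P}
(-\Delta)^su+\lambda u=f(u)\quad\text{in }\R^N,\qquad u>0,\qquad u\in H^s(\R^N),
\end{equation}
where $N\ge1$, $0<s<1$ and $\lambda>0$. As in \cite{FLS}, a \emph{ground state} is a solution of Morse index one. This class contains the minimizers of the energy on the Nehari manifold. For the existence of ground states see \cite{BKS}; our subject is their uniqueness and non-degeneracy.

For subcritical powers both properties were proved in \cite{FL,FLS}. There, uniqueness is reduced to Kwong's theorem \cite{Kw} by following a branch of solutions up to $s=1$. Other nonlinearities were left as an open problem. Some restriction on $f$ is to be expected, since for $s=1$ a sum of two powers can admit several positive solutions \cite{DPG}. Li and Song \cite{LS} treated nonlinearities of the form
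\begin{itemize}
\item[$(F)$] $f(t)=\sum_{j=1}^ma_jt^{p_j}$, where $a_j>0$ and $1<p_1<\dots<p_m<p_s$.
\end{itemize}
Here $p_s=(N+2s)/(N-2s)$ if $N>2s$, and $p_s=\infty$ otherwise. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}\label{thm:sum}
Let $J\subset(1,p_s)$ be a compact interval, and let $C_J>1$ be any constant for which the bound in Proposition \ref{prop:peak} holds. Assume $(F)$ with all $p_j\in J$ and
\[
p_m-p_1\le(p_1-1)C_J^{-(p_m-1)/2}+(p_m-1)C_J^{-(p_1-1)/2}.
\]
Then the ground state of \eqref{P} is unique up to translations and non-degenerate.
\end{theorem}

The case $m=1$ is the theorem of \cite{FL,FLS}. The same proof gives the other two theorems of \cite{LS}, the first of them in a larger range (see Remark \ref{rem:range}). Let $G$ be the kernel of $((-\Delta)^s+1)^{-1}$.

\begin{theorem}\label{thm:line}
Let $N=1$ and assume $(F)$. The conclusion of Theorem \ref{thm:sum} holds in each of the following cases:
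\begin{itemize}
\item[(a)] $p_m\le\min\{3,\,2^{1+2s}-1\}$;
\item[(b)] $s>\frac12$ and $p_m-p_1\le(p_1-1)\sqrt{K_{s,p_m}}+(p_m-1)\sqrt{K_{s,p_1}}$, where $K_{s,r}=G(0)^{-r}\int_\R G^{1+r}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:log}
The conclusion of Theorem \ref{thm:sum} holds for all $N\ge1$ if $f(t)=ct^p\log(1+t^\delta)$ with $c,\delta>0$, $p\ge1$ and $p+\delta<p_s$.
\end{theorem}

All three follow from one comparison theorem. Put $g(t)=f(t)-\lambda t$ and consider the hypotheses
\begin{itemize}
\item[$(f)$] $f\in C^1([0,\infty))$, $f(0)=f'(0)=0$, and $f'$ is strictly increasing;
\item[$(H_M)$] $\dfrac{g(t)}{tg'(t)}$ is strictly increasing on $\{t\in(0,M):g(t)>0\}$.
\end{itemize}
The second is a familiar condition in the local theory \cite{KZ,ST}. It is equivalent to strict increase, on the same set, of the function $H(t)=g(t)/(tf'(t)-f(t))$ used in \cite{LS}, because $g/(tg')=H/(1+H)$.

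\begin{theorem}\label{thm:general}
Assume $(f)$. Let $u$ be a ground state and $v$ any solution of \eqref{P}, with $|u|_\infty\le|v|_\infty=M<\infty$. If $(H_M)$ holds, then $v$ is a translate of $u$, and $u$ is non-degenerate.
\end{theorem}

In dimension one, uniqueness among all positive solutions was recently proved by Jiang, Zeng and Zhou \cite{JZZ} under a concavity condition, in a range that overlaps with Theorem \ref{thm:line}. Su, Zhang and Zhang \cite{SZZ} compare solutions of a mixed local and nonlocal equation on $\R$ through a Hamiltonian identity. Neither paper treats $N\ge2$.

\bigskip
{\bf Sketch of Main Ideas.}
Let $\lambda=1$ and extend $f$ by zero to negative arguments. We embed \eqref{P} in the family
\begin{equation}\label{Pb}
(-\Delta)^su+u=f(u-b),\qquad b\ge0,
\end{equation}
and call $\max u-b$ the \emph{height} of a solution $(u,b)$. The proof rests on two facts.
\begin{itemize}
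\item Solutions of Morse index one and height at most $M$ are non-degenerate, for every $b\ge0$ (Proposition \ref{prop:rad}).
\item If $(u,b)$ has the same height as $(v,0)$, then $b=0$ and $u=v$ up to translation (Proposition \ref{prop:height}).
\end{itemize}
Among the solutions in the first statement, take one with the largest $b$. Its height must be $M$, or the implicit function theorem would allow a larger $b$. By the second statement this largest $b$ is $0$, and Theorem \ref{thm:general} follows.

All solutions in this argument are uniformly bounded by construction, and no limit problem occurs. We therefore do not need the branch $\lambda\to\infty$ of \cite{LS} with its energy estimates, their second homotopy for the logarithmic case, or the uniqueness theorems of \cite{FL,FLS,Kw}. We also obtain $C_J$ without blow-up or a Liouville theorem. Apart from basic facts on $G$, the only result on $(-\Delta)^s$ that we quote is the linear oscillation estimate of \cite{FLS}, which \cite{LS} quotes as well.

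The second fact adapts an argument of Chan, Gonz\'alez, Huang, Mainini and Volzone \cite{CGHMV} for the plasma equation $(-\Delta)^su=(u-b)_+^p$. They match the heights of two solutions by scaling, and apply the monotonicity formula of \cite{CS,FLS} to the difference. Problem \eqref{P} has no scaling symmetry. The new point is that an artificial threshold can take its place, because raising the threshold preserves non-degeneracy.

\bigskip
{\bf Plan of the Paper.}
Section \ref{sec:prel} collects basic facts on \eqref{Pb}. Section \ref{sec:nondeg} proves non-degeneracy and verifies $(H_M)$ for the examples. Section \ref{sec:uniq} proves uniqueness. Subsections \ref{sub:line} and \ref{sub:log} are not needed for Theorem \ref{thm:sum}.

\bigskip
{\bf Notation and Conventions.}
We always assume $(f)$. After dilating $x$ and dividing $f$ by $\lambda$, we take $\lambda=1$. We write $A=(-\Delta)^s$, $\mathcal E$ for its bilinear form, $|\cdot|_q$ for the $L^q$ norm, and $F(t)=\int_0^tf$. The space $C_0$ consists of the continuous functions vanishing at infinity, and $X=L^1\cap C_0$. Radial functions are also viewed as functions of $r=|x|$; for $N=1$, radial means even.

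\section{Preliminaries}\label{sec:prel}

The kernel $G$ is positive, radial and strictly decreasing, $\int G=1$, and $G\in L^q$ whenever $0\le1-1/q<2s/N$; see \cite[Appendix C]{FLS}. Let $\Sigma$ be a half-space and $x\mapsto\bar x$ the reflection in $\partial\Sigma$. If $\psi$ is odd under this reflection, then for $x\in\Sigma$
\begin{equation}\label{refl}
G*\psi(x)=\int_\Sigma\mathcal K(x,y)\psi(y)\,dy,\qquad 0<\mathcal K(x,y):=G(x-y)-G(x-\bar y)\le G(x-y).
\end{equation}

\begin{lemma}\label{lem:lin}
Let $V\in C_0$. The operator $T\phi=G*(V\phi)$ is compact on $L^2$ and on $C_0$. If $\phi=T\phi$ and $\phi$ belongs to $L^2$ or $L^\infty$, then $\phi\in X$.
\end{lemma}

\begin{proof}
Approximate $G$ in $L^1$ and $V$ in $L^\infty$ by test functions. This gives operators $T_0$ with $C_c^\infty$ kernels such that $T-T_0$ has arbitrarily small norm on all $L^q$ and on $C_0$ simultaneously. Hence $T$ is compact, and the series $\phi=\sum_{n\ge0}(T-T_0)^nT_0\phi$ converges in $X$.
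\end{proof}

The next inequality is an integrated form of the monotonicity formula of \cite{CS,FLS}. We prove it without the extension problem.

\begin{lemma}\label{lem:ham}
If $w$ is radial and $w,\nabla w,Aw\in X$, then $\int_0^\infty w'\,Aw\,dr\le0$.
\end{lemma}

\begin{proof}
Under Gaussian mollification $Aw$ converges uniformly and $\nabla w$ converges in $X$, so $w'$ converges in $L^1(0,\infty)$. We may thus assume that all derivatives of $w$ lie in $X$. The same then holds for $\phi_\mu=(\mu-\Delta)^{-1}w$, $\mu>0$. The formula $z^s=\frac{\sin\pi s}{\pi}\int_0^\infty\frac z{\mu+z}\mu^{s-1}d\mu$ gives
\begin{equation}\label{bal}
Aw=-\frac{\sin\pi s}\pi\int_0^\infty\Delta\phi_\mu\,\mu^{s-1}d\mu.
\end{equation}
This integral converges absolutely in $L^\infty$, since $|\Delta\phi_\mu|_\infty\le\min\{2|w|_\infty,|\Delta w|_\infty/\mu\}$. Using $w'=\mu\phi_\mu'-(\Delta\phi_\mu)'$, $\Delta\phi_\mu=\phi_\mu''+\frac{N-1}r\phi_\mu'$ and $\phi_\mu'(0)=0$, we find
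\begin{equation}\label{square}
\int_0^\infty w'\Delta\phi_\mu\,dr=\frac12\bigl(\Delta\phi_\mu(0)\bigr)^2+(N-1)\mu\int_0^\infty\frac{(\phi_\mu')^2}r\,dr\ge0.
\end{equation}
Fubini's theorem finishes the proof.
\end{proof}

\subsection{Properties of the solutions}

By a \emph{solution} of \eqref{Pb} we mean a pair $(u,b)$ with $b\ge0$, $u\in C_0\setminus\{0\}$ and $u=G*f(u-b)$. We attach to it
\[
h=\max u-b,\qquad V=f'(u-b),\qquad L=A+1-V=A-g'(u-b).
\]

A bounded solution of \eqref{P} satisfies $u=G*f(u)$. It is therefore uniformly continuous, lies in $C_0$, and is a solution in this sense with $b=0$. In Theorems \ref{thm:sum}--\ref{thm:log} boundedness is automatic, since $f(t)\le C(t+t^P)$ with $1<P<p_s$. Indeed, if $u\in L^q$ with $q\ge P+1$, Young's inequality in $u=G*f(u)$ lowers $1/q$ by any amount less than the positive number $\frac{2s}N-\frac{P-1}{P+1}$. Starting from $q=P+1$, we reach $L^\infty$ in finitely many steps.

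The following properties are standard. We include the proof, which uses the integral form of moving planes \cite{CLO}, because $f(\cdot-b)$ is only $C^1$.

\begin{proposition}\label{prop:basic}
Let $(u,b)$ solve \eqref{Pb}. Then $u>0$, $h>0$ and $g(h)>b$. Moreover $u\in X\cap H^{2s}$ and $\partial_iu\in X\cap\ker L$. After a translation, $u$ is radial and $u'(r)<0$ for $r>0$.
\end{proposition}

\begin{proof}
Since $G$ is a positive probability density, $u>0$ and $h+b<f(h)$. Lemma \ref{lem:lin} with the potential $f(u-b)/u$ gives $u\in X$, and so $u\in H^{2s}$. Choose $G_0\in C_c^\infty$ with $f'(h)|G-G_0|_1\le\frac12$. Then
\[
|u(\cdot+a)-u|_\infty\le\tfrac12|u(\cdot+a)-u|_\infty+|a|\,|\nabla G_0|_1f(h),
\]
so $u$ is Lipschitz. Hence $\partial_iu=G*(V\partial_iu)$, and Lemma \ref{lem:lin} applies again.

Fix a unit vector $e$. On $\Sigma_\sigma=\{x\cdot e>\sigma\}$ put $d_\sigma(x)=u(x)-u(\bar x)$ and $D_\sigma=\{x\in\Sigma_\sigma:d_\sigma(x)>0\}$. By \eqref{refl} and the convexity of $f$,
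\[
\sup d_\sigma^+\le|G*(V\mathbf 1_{D_\sigma})|_\infty\,\sup d_\sigma^+.
\]
Let $B$ be a ball outside which $V\le\frac12$. The factor on the right is less than $1$ when $|D_\sigma\cap B|$ is small, and then $D_\sigma$ is empty. This applies to all large $\sigma$. Let $\sigma_0$ be the least number such that $D_\sigma=\emptyset$ for all $\sigma\ge\sigma_0$; it exists because $0<u\in C_0$. By \eqref{refl}, either $d_{\sigma_0}\equiv0$ or $d_{\sigma_0}<0$ throughout $\Sigma_{\sigma_0}$. In the second case $|D_\sigma\cap B|\to0$ as $\sigma\to\sigma_0$, contrary to minimality.

Thus $u$ is symmetric in $\partial\Sigma_{\sigma_0}$ and $\partial_eu\le0$ in $\Sigma_{\sigma_0}$. This inequality is strict, by \eqref{refl} applied to $\partial_eu=G*(V\partial_eu)$. So for every $e$ the plane of symmetry contains all maximum points of $u$, which proves the last assertion.
\end{proof}

From now on solutions are centered at the origin. Since $g$ is convex, $g'(0)=-1$ and $g(h)>0$, the function $g$ has a unique positive zero $\rho$. We have $\rho<h$ and $g'(\rho)>0$.

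Monotonicity gives $|x\cdot\nabla u|_1=N|u|_1<\infty$. As $Au=g(u-b)-b$, both $u(\tau\cdot)$ and $(Au)(\tau\cdot)$ are differentiable in $\tau$ with values in $L^1$. Differentiating $\int A\psi\;u(\tau\cdot)=\tau^{2s}\int\psi\,(Au)(\tau\cdot)$ at $\tau=1$, we get
\begin{equation}\label{dil}
\int(L\psi)\,x\cdot\nabla u=2s\int\psi\,Au\qquad\text{if }\psi\in H^{2s}\text{ and }\psi,A\psi\in L^\infty.
\end{equation}

\subsection{Non-degeneracy and Morse index}

\begin{definition}
The Morse index of a solution is the number of negative eigenvalues of $L$ on $L^2$, counted with multiplicity. The solution is non-degenerate if $\ker L=\operatorname{span}\{\partial_1u,\dots,\partial_Nu\}$.
\end{definition}

Let $E_1\le E_2$ be the first two min-max values of $L$ on radial functions. They depend continuously on $V\in C_0$, and they are eigenvalues when they lie below $\inf\sigma_{\rm ess}(L)=1$. By strict convexity,
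\begin{equation}\label{Lu}
-Lu=uf'(u-b)-f(u-b)\ge0,\quad\text{with strict inequality where }V>0.
\end{equation}
Hence $E_1<0$. At a Nehari minimizer the form of $L$ is nonnegative on the tangent space, which has codimension one, so such a minimizer is a ground state. The only property of ground states that we use is $E_2\ge0$.

\subsection{The oscillation estimate}

We need the following special case of \cite[Theorem 2]{FLS}.

\begin{proposition}[Frank--Lenzmann--Silvestre]\label{prop:osc}
Let $W\in C_c^\infty(\R^N)$ be radial and nonincreasing, and suppose that $A+1-W$ has at least two radial eigenvalues below $1$. Then the second one has a radial eigenfunction $w$ such that, for some $r_0>0$, $w\ge0$ on $(0,r_0)$ and $w\le0$ on $(r_0,\infty)$.
\end{proposition}

\section{Non-degeneracy of ground states}\label{sec:nondeg}

In the first two subsections, $(u,b)$ is a solution of \eqref{Pb}.

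\subsection{The non-radial sector}

The argument below is a resolvent version of that of Fall and Weth \cite{FW}.

\begin{lemma}\label{lem:nonrad}
If $\phi\in L^2$ is odd with respect to a hyperplane $\{x\cdot e=0\}$, then
\begin{equation}\label{odd}
\int V\phi\;G*(V\phi)\le\int V\phi^2.
\end{equation}
Every $w\in\ker L$ orthogonal to $\partial_1u,\dots,\partial_Nu$ is radial.
\end{lemma}

\begin{proof}
On $\Sigma=\{x\cdot e>0\}$ the function $z=-\partial_eu$ is positive, and $z(x)=\int_\Sigma\mathcal K(x,y)V(y)z(y)\,dy$. Multiply
\[
2\phi(x)\phi(y)\le\phi(x)^2\frac{z(y)}{z(x)}+\phi(y)^2\frac{z(x)}{z(y)}
\]
by $\mathcal K(x,y)V(x)V(y)$ and integrate over $\Sigma\times\Sigma$. This gives \eqref{odd}, with equality only if $V\phi=cVz$ for a constant $c$.

The odd part $\phi$ of $w$ satisfies $\phi=G*(V\phi)$, so equality holds and $\phi=cz$. As $\phi\perp z$, it vanishes. Since $e$ is arbitrary, $w$ is radial.
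\end{proof}

Inequality \eqref{odd} also controls the tail of $u$.

\begin{lemma}\label{lem:tail}
Let $t_*,\varepsilon>0$ satisfy $f(t_*)\le(1-\varepsilon)t_*$ and $f'(t_*)\ge1+\varepsilon$. There is $R=R(N,s,\varepsilon)$ such that $\varepsilon\int u\le\int_{B_R}f(u-b)$.
\end{lemma}

\begin{proof}
Since $\widehat G(0)=1$, a sufficiently wide dilate $\psi$ of a fixed nonzero odd test function satisfies $(1+\varepsilon)\int\psi\,G*\psi>\int\psi^2$. Let $B_R$ contain its support. If $u(R)-b\ge t_*$, then $V\ge1+\varepsilon$ on $B_R$, and $\phi=\psi/V$ contradicts \eqref{odd}. So outside $B_R$ we have $u-b<t_*$, and hence $f(u-b)\le(1-\varepsilon)u$. Insert this in $\int u=\int f(u-b)$.
\end{proof}

\subsection{The radial sector}

We follow the scheme of \cite{CGNT,FL,FLS,LS}, in which a kernel element is tested against $u$ and $x\cdot\nabla u$. To handle the threshold we also test it against the constant $1$.

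\begin{proposition}\label{prop:rad}
If $E_2\ge0$, $h\le M$ and $(H_M)$ holds, then $E_2>0$. In particular, $L$ has no radial kernel and $(u,b)$ is non-degenerate.
\end{proposition}

\begin{proof}
The last assertion follows from $E_1<0<E_2$ and Lemma \ref{lem:nonrad}. Suppose that $E_2=0$. Put $U=u-b$ and $\gamma=g-b$, so that $Au=\gamma(U)$ and $L=A-g'(U)$.

\smallskip
{\bf Step 1.} \emph{A kernel element with one change of sign.}
Approximate $V$ uniformly by radial nonincreasing $W_n\in C_c^\infty$. For large $n$, Proposition \ref{prop:osc} gives normalized eigenfunctions $w_n$ whose eigenvalues tend to $0$. Then $w_n-G*(Vw_n)\to0$ in $L^2$. By Lemma \ref{lem:lin}, a subsequence converges in $L^2$ to a nonzero radial $w\in X\cap\ker L$. For some $r_0\in[0,\infty]$ we have $w\ge0$ on $(0,r_0)$ and $w\le0$ on $(r_0,\infty)$.

If $w$ had only one sign, then $\int wLu=0$ and \eqref{Lu} would give $Vw=0$, hence $w=0$. So $0<r_0<\infty$ and $w_-=\min\{w,0\}\not\equiv0$. Put $t_0=U(r_0)\in(-b,h)$. Then $g'(t_0)>0$, because
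\[
0<\mathcal E(w_-,w_-)\le\mathcal E(w,w_-)=\int g'(U)w_-^2\le g'(t_0)\int w_-^2.
\]

{\bf Step 2.} \emph{Orthogonality.}
Integrating $w=G*(Vw)$ gives $\int wg'(U)=0$. Identity \eqref{dil} with $\psi=w$ gives $\int w\gamma(U)=0$. Then $\int wLu=0$ gives $\int wUg'(U)=0$. Thus
\begin{equation}\label{orth}
\int w\,\Phi(U)=0\qquad\text{for every }\Phi\in\operatorname{span}\{\gamma,\ g',\ tg'\}.
\end{equation}

{\bf Step 3.} \emph{Choice of $\Phi$.}
It suffices to find such a $\Phi$ with $\Phi<0$ on $(-b,t_0)$ and $\Phi>0$ on $(t_0,h)$. For then $w\Phi(U)\ge0$, and \eqref{orth} forces $w=0$, a contradiction. The convex function $\gamma$ vanishes at $-b$, is negative on an interval $(-b,\rho_b)$ with $\rho\le\rho_b<h$, and is positive beyond $\rho_b$.

If $t_0\le\rho_b$, take $\Phi=\gamma+\kappa g'$ with $\kappa=-\gamma(t_0)/g'(t_0)\ge0$. Where $g'\le0$ we have $\Phi\le\gamma<0$. On the interval where $g'>0$, the function $\Phi$ is strictly increasing and vanishes at $t_0$.

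If $t_0>\rho_b$, take $\Phi=\gamma-\kappa tg'$ with $\kappa=\gamma(t_0)/(t_0g'(t_0))$. By convexity $tg'\ge g\ge\gamma$, and the first inequality is strict for $t>0$. Hence $0<\kappa<1$, and $\Phi=(1-\kappa)\gamma-\kappa(tg'-\gamma)<0$ on $(-b,\rho_b]$. On $(\rho_b,h)$ the quotient
\[
\frac{\gamma(t)}{tg'(t)}=\frac{g(t)}{tg'(t)}-\frac b{tg'(t)}
\]
is strictly increasing, by $(H_M)$ and because $b\ge0$. It equals $\kappa$ at $t_0$, so $\Phi$ has the required signs.
\end{proof}

It remains to check $(H_M)$ for the examples.

\subsection{Sums of powers: $N\ge1$}

Assume $(F)$ and write $q_j=p_j-1$. The following computation is that of \cite{LS}, in condensed form.

\begin{lemma}\label{lem:alg}
Each of the following conditions implies $(H_M)$.
\begin{itemize}
\item[(i)] $\sum_ja_j(1-\zeta q_j)^2M^{q_j}\le1$ for some $\zeta\in\R$.
\item[(ii)] $\sum_ja_j\varphi(q_j)^2M^{q_j}\le1$ and $q_m-q_1\le q_1\varphi(q_m)+q_m\varphi(q_1)$ for some convex nonincreasing $\varphi:[0,\infty)\to(0,1]$.
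\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $S_k=\sum_ja_jq_j^kt^{q_j}$, so that $H=(S_0-1)/S_1$. For $0<t<M$,
\[
S_0-S_1^2/S_2\le S_0-2\zeta S_1+\zeta^2S_2=\sum_ja_j(1-\zeta q_j)^2t^{q_j}<1.
\]
Therefore $tH'=1-(S_0-1)S_2/S_1^2>0$.

(ii) Let $\zeta=(1-\varphi(q_1))/q_1\ge0$. The convex function $\varphi(q)-1+\zeta q$ is nonpositive at $0$ and vanishes at $q_1$, so $1-\zeta q_j\le\varphi(q_j)$. The condition on the exponents gives $\zeta q_j-1\le\zeta q_m-1\le\varphi(q_m)\le\varphi(q_j)$. Hence (i) applies.
\end{proof}

The next bound defines $C_J$. It is obtained in \cite{LS} by blow-up. We derive it from the Pohozaev identity, in the spirit of \cite{FLN}.

\begin{proposition}\label{prop:peak}
Let $J=[\alpha,\beta]\subset(1,p_s)$. There is $C_J>1$, depending only on $N,s,J$, such that $|u|_\infty\le C_J$ for every solution of \eqref{P} with $\lambda=1$ and $f(t)=\sum_j\theta_jt^{p_j}$, where $p_j\in J$, $\theta_j>0$ and $\sum_j\theta_j=1$.
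\end{proposition}

\begin{proof}
Implicit constants depend only on $N,s,J$. Put $I=\int uf(u)=\|u\|_{H^s}^2$ and $\vartheta=\frac{N(\beta-1)}{2s(\beta+1)}<1$. Identity \eqref{dil} with $\psi=u$ reads
\[
N\int\bigl(uf(u)-2F(u)\bigr)=2s\bigl(I-|u|_2^2\bigr).
\]
Since $(\beta+1)F(t)\ge tf(t)$, it gives $(1-\vartheta)I\le|u|_2^2$.

For $t_*<1$ close to $1$ we have $f(t_*)/t_*\le t_*^{\alpha-1}<1<\alpha t_*^{\beta-1}\le f'(t_*)$. So Lemma \ref{lem:tail} applies with $\varepsilon$ and $R$ depending only on $N,s,J$. For $T\ge1$ and $t\ge0$,
\[
t^2\le T^{1-\alpha}tf(t)+Tt,\qquad f(t)\le T^{-1}tf(t)+T^\beta.
\]
The first inequality, with $T$ large, gives $I\lesssim\int u$. Lemma \ref{lem:tail} and the second then give $I\lesssim T^{-1}I+T^\beta$ for every $T\ge1$. Hence $I\lesssim1$.

Let $M=u(0)>\rho=1$ and $\tilde u(x)=u(\ell x)/M$, where $\ell^{2s}=M^{1-\beta}$. Then $0<\tilde u\le1$ and $|A\tilde u|\le1$. From $\tilde u=G*(\tilde u+A\tilde u)$ we get $|\tilde u(x)-1|\le2|G(\cdot+x)-G|_1$. So $\tilde u\ge\frac12$ on a ball depending only on $N,s$. By the Sobolev inequality,
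\[
M^{(\beta+1)(1-\vartheta)}=M^{\beta+1}\ell^N\lesssim\int u^{\beta+1}\lesssim1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sum}
Under the assumptions of Theorem \ref{thm:sum}, $(H_M)$ holds with $M=|v|_\infty$ for every solution $v$ of \eqref{P}.
\end{lemma}

\begin{proof}
The numbers $\theta_j=a_j\rho^{q_j}$ sum to $1$, and $v/\rho$ solves the equation in Proposition \ref{prop:peak}. So $M\le C_J\rho$, and Lemma \ref{lem:alg}(ii) applies with $\varphi(q)=C_J^{-q/2}$.
\end{proof}

\subsection{Sums of powers: $N=1$}\label{sub:line}

\begin{lemma}\label{lem:line}
Under the assumptions of Theorem \ref{thm:line}, $(H_M)$ holds with $M=|v|_\infty$ for every solution $v$ of \eqref{P}.
\end{lemma}

\begin{proof}
(a) Let $w$ be a Gaussian mollification of $v$; it is even and decreasing on $(0,\infty)$. The kernel of $(\mu-\Delta)^{-1}$ is $e^{-\sqrt\mu|x|}/(2\sqrt\mu)$. So, in the notation of Lemma \ref{lem:ham},
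\[
e_\mu:=-\phi_\mu''(0)=w(0)-\mu\phi_\mu(0)=\int_0^\infty e^{-\sqrt\mu\,r}|w'|\,dr.
\]
The Cauchy--Schwarz inequality gives $e_\mu^2\le w(0)e_{4\mu}$. By \eqref{bal} and \eqref{square}, it follows that $-\int_0^\infty w'Aw\,dr\le2^{-1-2s}w(0)Aw(0)$. Let $w\to v$ and put $d=\min\{2,2^{1+2s}-2\}$. As $g(M)>0$, we obtain $F(M)-M^2/2\le Mg(M)/(d+2)$, that is,
\[
\sum_ja_j\frac{1-q_j/d}{1+q_j/2}\,M^{q_j}\le1.
\]
Since $q_j\le d\le2$, we have $0\le1-q_j/d\le(1+q_j/2)^{-1}$. So Lemma \ref{lem:alg}(i) applies with $\zeta=1/d$.

(b) Here we repeat the argument of \cite{LS}. The Stieltjes representation of $(1+z^s)^{-1}$ gives
\[
G(x)=\frac{\sin\pi s}\pi\int_0^\infty\frac{\xi^{2s}e^{-\xi|x|}}{|1+e^{i\pi s}\xi^{2s}|^2}\,d\xi.
\]
Hence $k=G/G(0)$ is log-convex on $[0,\infty)$, and $k(x-y)\ge k(|x|+|y|)\ge k(x)k(y)$. From $v=G*f(v)$ we get $v\ge Mk$, and then $M\ge\int Gf(Mk)$. This says that $\sum_ja_jK_{s,p_j}M^{q_j}\le1$. The function $\varphi(q)=\sqrt{K_{s,1+q}}$ is nonincreasing, at most $1$, and log-convex by H\"older's inequality. So Lemma \ref{lem:alg}(ii) applies.
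\end{proof}

\begin{remark}\label{rem:range}
In place of (a), \cite{LS} assumes $p_m\le3$ for $s\ge\frac12$, and $p_m\le4/C_s-1$ for $s<\frac12$, where $C_s=\frac{\Gamma(3/2-s)\Gamma(s)}{\Gamma(1-s)\Gamma(s+1/2)}$. Both cases are contained in (a). Indeed, $\log C_s$ is the integral over $[s,1-s]$ of the convex function $\sum_{n\ge0}\bigl(\frac1{x+n}-\frac1{x+n+1/2}\bigr)$, which equals $\log4$ at $x=\frac12$. So $C_s\ge4^{1-2s}>2^{1-2s}$ for $s<\frac12$.
\end{remark}

\subsection{The logarithmic nonlinearity}\label{sub:log}

\begin{lemma}\label{lem:log}
The nonlinearity of Theorem \ref{thm:log} satisfies $(f)$, and $(H_M)$ for every $M$.
\end{lemma}

\begin{proof}
With $y=\log(1+t^\delta)$ we have $f'=ct^{p-1}\bigl(py+\delta(1-e^{-y})\bigr)$, which gives $(f)$. Moreover $tf'/f-1=p-1+\delta(1-e^{-y})/y$ is positive and decreasing. Where $g>0$, the function $1-t/f$ is positive and strictly increasing, and hence so is $H=(1-t/f)/(tf'/f-1)$.
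\end{proof}

\section{Uniqueness of the ground state: proof of the theorems}\label{sec:uniq}

\subsection{Solutions of equal height}

As in \cite{CGHMV}, convexity makes the potential in the equation for a difference of solutions monotone.

\begin{proposition}\label{prop:height}
If $(u,b)$ and $(v,0)$ are radial solutions of \eqref{Pb} with $u(0)-b=v(0)$, then $b=0$ and $u=v$.
\end{proposition}

\begin{proof}
Put $w=u-b-v$, so that $w(0)=0$ and $w(\infty)=-b$. We have
\[
A(u-v)=qw-b,\qquad q=\int_0^1g'\bigl(\theta(u-b)+(1-\theta)v\bigr)\,d\theta.
\]
The function $q$ is continuous and nonincreasing in $r$, and $q(\infty)=-1$. Apply Lemma \ref{lem:ham} to $u-v$ and integrate by parts in the Stieltjes sense:
\[
0\ge\int_0^\infty(qw-b)w'\,dr=\Bigl[\frac{qw^2}2-bw\Bigr]_0^\infty-\frac12\int_0^\infty w^2\,dq=\frac{b^2}2+\frac12\int_0^\infty w^2\,|dq|.
\]
Thus $b=0$. Then $q$ is strictly decreasing, and so $w\equiv0$.
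\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

\begin{proof}
Center $u$ and $v$ at the origin. Proposition \ref{prop:rad} shows that $u$ is non-degenerate. Let $\mathcal S\subset C_{0,\rm rad}\times[0,\infty)$ be the set of radial solutions of \eqref{Pb} with $E_2\ge0$ and height at most $M$. It contains $(u,0)$.

\smallskip
{\bf Step 1.} \emph{$\mathcal S$ is compact.}
Let $(z,b)\in\mathcal S$ have height $h$. By Proposition \ref{prop:basic}, $z$ is decreasing in $r$, $\rho<h\le M$ and $b<g(h)\le g(M)$. Since $0\le f(z-b)\le f(M)$, the functions $z=G*f(z-b)$ are uniformly bounded and equicontinuous. Lemma \ref{lem:tail}, with a fixed $t_*$ slightly below $\rho$, bounds $|z|_1$ uniformly. Hence $z(r)\le Cr^{-N}$, and $\mathcal S$ is relatively compact by the Arzel\`a--Ascoli theorem. The equation and the inequalities $E_2\ge0$ and $\rho\le h\le M$ pass to uniform limits, so $\mathcal S$ is closed.

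\smallskip
{\bf Step 2.} \emph{The largest threshold.}
Let $b_*$ be the maximum of $b$ on $\mathcal S$, and let $(z,b_*)$ be any point of $\mathcal S$ where it is attained. The map
\[
\Psi(\phi,b)=\phi-G*\bigl(f(\phi-b)-f(-b)\bigr)
\]
is $C^1$ from $C_{0,\rm rad}\times\R$ to $C_{0,\rm rad}$. Its zeros with $\phi\ne0$ and $b\ge0$ are the radial solutions of \eqref{Pb}. By Lemma \ref{lem:lin}, $\partial_\phi\Psi(z,b_*)$ is a compact perturbation of the identity whose kernel lies in the radial kernel of $L$. By Proposition \ref{prop:rad}, $E_2>0$ and this derivative is invertible.

The implicit function theorem gives solutions $(z_b,b)$ for $b$ slightly larger than $b_*$, with $z_b\to z$ as $b\downarrow b_*$. They still satisfy $E_2>0$. If the height of $(z,b_*)$ were less than $M$, they would belong to $\mathcal S$ for $b$ near $b_*$, contrary to the choice of $b_*$. Hence $z(0)-b_*=M=v(0)$, and Proposition \ref{prop:height} gives $b_*=0$ and $z=v$.

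Since $b_*=0$, the maximum is also attained at $(u,0)$. Taking $z=u$ above, we conclude that $u=v$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:sum}, \ref{thm:line} and \ref{thm:log}}

\begin{proof}
In each case $(f)$ holds and all solutions are bounded. Let $u$ and $v$ be ground states, possibly equal, labeled so that $|u|_\infty\le|v|_\infty=M$. Condition $(H_M)$ holds by Lemma \ref{lem:sum}, \ref{lem:line} or \ref{lem:log}, respectively. By Theorem \ref{thm:general}, $v$ is a translate of $u$, and $u$ is non-degenerate.
\end{proof}

\end{document}
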